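# Lifetime of interaction induced oscillations at finite electron density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the drift velocity of a finite density of interacting electrons on a tight binding chain in a uniform electric field. For small hopping $\lambda$ we prove that the Bloch and interaction induced oscillations suffer no irreversible damping up to times of order $\lambda^{-p}$, uniformly in the length of the chain. Over that time the velocity is given to any prescribed accuracy by a bounded number of harmonics, so that it keeps reviving almost completely. For the Hubbard chain off resonance one may take $p=4$ at every filling $n$, $p=6$ for $n<1/2$, $p=8$ for $n<1/4$, and so on. For any interaction of finite range, any nonzero field and any alloy disorder, $p$ grows in proportion to $1/n$.

PACS numbers: 72.30.+q, 71.10.Fd, 72.20.Ht

&nbsp;

Interactions add new frequencies to the Bloch oscillations of particles in a tilted lattice. Claro, Weisz and Curilef found, to lowest order in the hopping $\lambda$, that the drift velocity of two electrons oscillates with a period fixed by the interaction alone, and argued that the effect remains for more particles [1]. A related period was predicted [2] and observed [3] for bosons, and similar beats occur in the Falicov-Kimball model [4]. At finite density, however, interactions also cause damping [5], and one must ask how long the oscillations last. Recent rigorous results on localization and stability in a field concern a fixed number of particles [6,7]. At finite density an effective Hamiltonian is known to hold for very long times [8], and approximate eigenoperators have been put forward as a source of exponentially long lived oscillations in the tilted XXZ chain [9]. The long life of an effective Hamiltonian does not by itself bound the damping. That Hamiltonian is again interacting, with couplings of order $\lambda^2$, and each of its orders can dephase the current.

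In this paper we bound the damping for the full microscopic evolution, from initial states such as the Fermi sea. We find that the whole signal keeps reviving for a time of order $\lambda^{-p}$ at least, with an exponent that grows without limit as the filling decreases. The proof builds on the idea that dipole conserving dynamics fragments a chain [10], which has been explored in tilted Hubbard systems [11]. For models with exact dipole conservation and moves on $k$ sites, blockages are known to appear below the filling $1/(k-2)$ [12]. We construct walls that need only energy conservation, improve that threshold for the Hubbard chain, and control in operator norm the processes that destroy the walls.

Consider an open chain of $L$ sites, with $\hbar$ and the lattice parameter set to one and a potential drop $F>0$ per site. The Hamiltonian is

$$
H=H_0-\lambda\sum_l (T_l+T_l^\dagger),\qquad T_l=\sum_\sigma c^\dagger_{l\sigma}c_{l+1,\sigma},
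$$

$$
H_0=\sum_l\Big[(\epsilon_l-Fl)n_l+Un_{l\uparrow}n_{l\downarrow}+\sum_{r=1}^{R}V_r\,n_ln_{l+r}\Big]. \tag{1}
$$

The site energies $\epsilon_l$ form an arbitrary sequence taken from a fixed finite set, as in an alloy. The site and interaction energy of any one electron is bounded by $W=\max|\epsilon_l|+|U|+4\sum_r|V_r|$. By the Hubbard chain we mean the case $R=0$, $\epsilon_l=0$.

We write $T_l=\sum_\omega T_{l,\omega}$, where $T_{l,\omega}$ keeps the matrix elements that raise $H_0$ by $\omega$. These hop energies lie in a finite set independent of $L$, which for the Hubbard chain is $\{F,F+U,F-U\}$. For $N=nL$ electrons on average, the velocity of the center of mass is

$$
\langle v\rangle=2\lambda\,{\rm Im}\sum_\omega G_\omega(t),\qquad 
G_\omega(t)=\frac1N\sum_l\langle e^{iHt}T_{l,\omega}e^{-iHt}\rangle . \tag{2}
$$

The initial state may be pure or mixed, and only the statistics of its site occupations is restricted. We assume that they follow a distribution $\mathbb P$ on the infinite chain, independent of $\lambda$ and $L$, that is translation invariant and ergodic with $0<n<2$. We also assume that $\mathbb P$ is quasi-invariant, meaning that events of probability zero keep probability zero when finitely many sites are permuted. We leave out the case of exactly one electron on every site, for which $G_\omega(0)=0$. Independent, identically distributed occupations qualify, and so does the Fermi sea. Its two spin species are independent discrete sine processes, which are mixing by Wick's theorem and quasi-invariant under finite permutations by a theorem of Bufetov [13].

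The approximation of Ref. [1] replaces $H$ by $H_0$ in Eq. (2), so that $G_\omega(t)=G_\omega(0)e^{i\omega t}$. For a long Hubbard chain starting in a Fermi sea centered at wave number $k_0$, with $\rho=n/2$ electrons of each spin per site, Wick's theorem then gives

$$
\langle v\rangle=2\lambda\,\frac{\sin\pi\rho}{\pi\rho}\,\sin(k_0+Ft)\Big(1-4\gamma\sin^2\frac{Ut}{2}\Big),\qquad 
\gamma=\rho(1-\rho)+\frac{\sin^2\pi\rho}{\pi^2}. \tag{3}
$$

Here $\gamma=\langle n_{l\sigma}(1-n_{l+1,\sigma})\rangle$ is the relative weight of each of the interaction induced lines $F\pm U$. It is positive at every filling.

Our result concerns much longer times. Let $p\ge2$ be an integer, and suppose that one of the following holds.

(a) The parameters of $H_0$ are arbitrary and

$$
n\,\big[(p-1)(2R+1)+2W/F\big]<1 . \tag{4}
$$

(b) The chain is the Hubbard chain, $p\ge4$ is even, $\alpha F+\beta U\ne0$ for all integers $(\alpha,\beta)\neq(0,0)$ with $|\alpha|,|\beta|<p$, and

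$$
(p-4)\min(n,2-n)<1 . \tag{5}
$$

*Then for each $\eta>0$ there are positive constants $M,C,c,\lambda_0,L_0$ such that, for all $0<\lambda<\lambda_0$, all $L>L_0$ and each $\omega$,*

$$
\Big|G_\omega(t)-\sum_{\mu=1}^{M}g_\mu e^{i\Omega_\mu t}\Big|\le\eta\qquad\text{for } |t|\le c\lambda^{-p}, \tag{6}
$$

*with amplitudes obeying $\sum_\mu|g_\mu|\le C$ and real frequencies obeying $|\Omega_\mu-\omega|\le C\lambda$. If no hop energy vanishes, as in case (b), then $|\Omega_\mu-\omega|\le C\lambda^2$.*

The amplitudes and frequencies may depend on $\lambda$ and $L$, but their number does not, and this excludes irreversible damping. To see it, divide the circle of each phase $\Omega_\mu t$, for all $\omega$, into arcs shorter than $\eta/C$. This divides the torus of phases into a fixed number of boxes, which we call $1/(2\kappa)$. During any interval $[0,t_0]$ some box is occupied for a time at least $2\kappa t_0$. The difference $t$ of two instants spent in that box satisfies $|e^{\pm i\Omega_\mu t}-1|\le\eta/C$ for every frequency. Hence, for every $t_0\le c\lambda^{-p}/2$, at least a fraction $\kappa$ of the times $t\in[0,t_0]$ satisfy

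$$
|G_\omega(t+s)-G_\omega(s)|\le3\eta\qquad\text{for all }\omega\text{ and all }|s|\le c\lambda^{-p}/2 . \tag{7}
$$

At each such time the entire signal starts over. The fraction $\kappa$ is independent of $\lambda$ and $L$.

To prove Eq. (6) we first remove the hopping order by order, in the standard way [14]. From now on $C$ stands for various constants independent of $\lambda$, $L$ and time. Call $T_{l,\omega}$ and its adjoint *hops*, with support $[l-R,l+1+R]$. A multiple commutator of $r$ hops is a *term of order* $r$, and its support is the union of theirs. Hops with disjoint supports commute, so we need only terms supported on intervals of diameter at most $r(2R+1)$. A term conserves the number of electrons in its support and vanishes if that number is zero. It alters no site within interaction range of the outside. It is also an eigenoperator of $[H_0,\cdot\,]$, with a frequency from a finite set independent of $L$.

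Let $S=\sum_{r=1}^{p-1}\lambda^rS_r$. The coefficient of $\lambda^r$ in $e^SHe^{-S}$ is $[S_r,H_0]+Y_r$, where by induction $Y_r$ is a Hermitian combination of terms of order $r$ fixed by $S_1,\dots,S_{r-1}$. Split it by frequency as $\sum_\Omega Y_{r,\Omega}$ and choose $S_r=\sum_{\Omega\ne0}Y_{r,\Omega}/\Omega$, which is anti-Hermitian. Only $Y_{r,0}$ survives, and

$$
e^SHe^{-S}=H_0+K+Z,\qquad K=\sum_IK_I,\qquad [H_0,K_I]=0, \tag{8}
$$

where $Z$ contains the orders $p$ and higher. The operator $K_I$ collects the terms supported on the interval $I$, whose diameter is at most $d=(p-1)(2R+1)$. It is Hermitian, with norm at most $C\lambda$, or $C\lambda^2$ if no hop energy vanishes. Unless $I$ contains an end of the chain, $K_I$ is determined up to translation by the sequence of site energies in $I$.

For a sum $O=\sum_IO_I$ of number conserving operators on intervals of $|I|$ sites, put $\|O\|_*=L^{-1}\sum_I10^{|I|}\|O_I\|$. Commuting $S$ with $O_I$ enlarges the support by at most $d$ sites and gives operators of total norm at most $C\lambda|I|\,\|O_I\|$. Starting from $[S,H]$, which is a sum of bounded local terms, we find that the $j$-fold commutator of $S$ with $H$ has $\|\cdot\|_*\le j!\,(C\lambda)^j$. This bound holds with each contribution replaced by its norm. The power series of $e^SHe^{-S}-H$ therefore has a convergent majorant independent of $L$, and for small $\lambda$

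$$
\|S\|_*\le C\lambda,\qquad \|Z\|_*\le C\lambda^p . \tag{9}
$$

Next we cut the chain into cells. A *configuration* is a list of site occupations, with spins left unspecified. For each site $w$ we shall define a projector $\chi_w^-$ depending on the occupations at sites $\le w$, and a projector $\chi_w^+$ depending on those at sites $\ge w$. We call $w$ a *wall* when $\chi_w=\chi_w^-\chi_w^+$ equals one. Four properties are needed.

(i) $K$ commutes with $\chi_w$, and $K_I\chi_w=0$ if $w\in I$.

(ii) For $w<w'$ one has $\chi_w\chi_{w'}=\chi_w^-\,\iota\,\chi_{w'}^+$, where the projector $\iota$ depends only on the occupations strictly between $w$ and $w'$. When both are walls, these occupations also determine which sites between them are walls.

(iii) There is an integer $m$ such that, whenever an electron hops across a bond, the $m$th and farther walls on each side lie outside the support of the hop and remain walls.

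(iv) There is an event of positive $\mathbb P$-probability whose translate to $w$ implies that $w$ is a wall.

We derive Eq. (6) from these properties and construct the walls afterwards. Fix a length $\ell$. Call a bond *bad* if on one of its sides the nearest $\ell$ sites contain fewer than $m$ walls, and let $B$ count the bad bonds. By (i), $B$ commutes with $H_0+K$. By (iv) and the ergodic theorem, the initial state has $\langle B\rangle/L\le b(\ell)+2\ell/L$, where $b(\ell)\to0$ as $\ell\to\infty$.

Let $\Pi_{lww'}$ project on the configurations in which $w$ and $w'$ are the $m$th walls to the left and right of the bond $(l,l+1)$. Define $Q=\sum T_{l,\omega}\Pi_{lww'}$, with the sum over $l-\ell<w\le l<w'\le l+\ell$. Only hops on bad bonds are missing from $Q$. Since $\|T_{l,\omega}\|\le2$, the Schwarz inequality gives, in any state,

$$
\Big|\Big\langle\sum_lT_{l,\omega}-Q\Big\rangle\Big|\le2\sqrt{L\langle B\rangle}. \tag{10}
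$$

The evolution of $Q$ under $H_0+K$ reduces to finite cells. Take one nonzero summand and write $\chi=\chi_w\chi_{w'}$. By (ii) and (iii) it equals $\chi A\chi$, where $A$ is $T_{l,\omega}$ times a projector and acts strictly between $w$ and $w'$. By (i) the range of $\chi$ is invariant under $K$. On that range $K$ is the sum of $K_{ww'}=\sum_{I\subset(w,w')}K_I$ and an operator acting outside $[w,w']$. Therefore

$$
Q(s)\equiv e^{i(H_0+K)s}Qe^{-i(H_0+K)s}=e^{i\omega s}\sum_{l,w,w'}A(s)\chi,\qquad 
A(s)=\iota\,e^{iK_{ww'}s}Ae^{-iK_{ww'}s}\,\iota . \tag{11}
$$

At all times $A(s)$ stays inside its cell, commutes with $\chi$ and has norm at most 2.

A cell has fewer than $2\ell$ sites. Up to translation there is thus a bounded number of matrices $K_{ww'}$, each of bounded dimension. Inserting their spectral decompositions in Eq. (11) shows that $\langle Q(s)\rangle/N$ is a sum of harmonics whose number and total amplitude are bounded in terms of $\ell$. Each frequency differs from $\omega$ by at most $2\|K_{ww'}\|$. This is the sum in Eq. (6).

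It remains to restore $S$ and $Z$. This requires care, because $\chi_w$ depends on arbitrarily distant sites. We claim that, with a constant $C_\ell$ independent of $s$,

$$
\|[O,Q(s)]\|+\|[O,B]\|\le C_\ell L\,\|O\|_* . \tag{12}
$$

Split $O_I$ into at most $9^{|I|}$ pieces according to the initial and final occupations in $I$. A piece $o$ has norm at most $\|O_I\|$ and takes each configuration $x$ on which it acts to a definite configuration $x^*$. One can pass from $x$ to $x^*$ in at most $4|I|^2$ hops, by way of the configuration with the electrons of $I$ packed to the left. By (iii), applied also to the reverse hop, each hop destroys or creates fewer than $4m$ walls. So $x$ and $x^*$ differ in at most $C|I|^2$ walls, and $\|[o,B]\|\le C_\ell|I|^2\|o\|$.

In Eq. (11) at most $C_\ell|I|$ summands have $[w,w']$ meeting $I$, and each contributes at most $4\|o\|$ to the commutator. For the others $A(s)$ commutes with $o$, so that

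$$
D\equiv[o,A(s)\chi]=A(s)[o,\chi]=[o,\chi]A(s).
$$

It follows that $D=E^*DE$, where $E$ projects on the configurations $x$ with $\chi(x)\ne\chi(x^*)$ and $E^*$ on their images $x^*$. A given site is an endpoint for at most $2\ell^2$ summands. Summing over the latter we thus have $\sum E\le C_\ell|I|^2$ and $\sum E^*\le C_\ell|I|^2$. For unit vectors $\phi$ and $\psi$ the Schwarz inequality gives

$$
\Big|\sum\langle\phi|D|\psi\rangle\Big|\le4\|o\|\sum\|E^*\phi\|\,\|E\psi\|\le C_\ell|I|^2\|o\| .
$$

Adding the pieces and using $9^{|I|}|I|^2\le C\,10^{|I|}$ proves Eq. (12).

Now let $Y$ be $Q$ or $B$, and let $Y(s)$ be its evolution under $H_0+K$. We have $e^{iHt}=e^{-S}e^{i(H_0+K+Z)t}e^S$. Conjugation by $e^{\pm S}$ changes $Y(s)$ by at most $\|[S,Y(s)]\|$. By Duhamel's formula, dropping $Z$ costs at most $|t|\sup_s\|[Z,Y(s)]\|$. Equations (9) and (12) then give

$$
\|e^{iHt}Ye^{-iHt}-Y(t)\|\le C_\ell L\,\delta,\qquad \delta=\lambda+\lambda^p|t| .
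$$

Using Eq. (10) in the state at time $t$, we arrive at

$$
n\,\Big|G_\omega(t)-\frac{\langle Q(t)\rangle}{N}\Big|\le C_\ell\,\delta+2\sqrt{b(\ell)+2\ell/L+C_\ell\,\delta}\;. \tag{13}
$$

Choosing first $\ell$ large, then $L_0$ large and $c,\lambda_0$ small, proves Eq. (6) whenever walls with properties (i)–(iv) exist.

The simplest walls occur for the contact interaction. In case (b) we may assume $n\le1$. Indeed, the substitution $c_{l\sigma}\to(-1)^lc^\dagger_{L+1-l,\sigma}$ replaces $n$ by $2-n$, preserves $\sum_lT_l$, and changes $H_0$ only by a constant and a multiple of the electron number. A term of order $r<p$ has frequency $\alpha F+\beta U$, where $\alpha$ is the excess of left over right hops and $\beta$ is the change in the number of doubly occupied sites. The terms of $K$ thus have $\alpha=\beta=0$. They conserve the double occupancy and the dipole moment $\sum_l ln_l$ separately, and their order is even.

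For $p=4$ this leaves $K=\lambda^2K^{(2)}$, with $K^{(2)}=\sum_{\omega,l,l'}[T_{l,\omega},T^\dagger_{l',\omega}]/\omega$. The part with $l=l'$ is

$$
\frac{n_1-n_L}{F}+\sum_l\Big[\frac{4U}{F^2-U^2}P^{s}_l-\frac{2U}{F(F+U)}P^{20}_l-\frac{2U}{F(F-U)}P^{02}_l\Big]. \tag{14}
$$

Here $P_l^s$ projects on the singlet with one electron on each of the sites $l$ and $l+1$, while $P_l^{20}$ and $P_l^{02}$ project on the indicated occupations. The first term is the sum of contributions $(n_l-n_{l+1})/F$. The part with $l'=l\pm1$ changes three consecutive occupations by $\pm(1,-2,1)$. Conservation of double occupancy allows only

$$
201\leftrightarrow120,\qquad 102\leftrightarrow021 . \tag{15}
$$

We take these local terms, multiplied by $\lambda^2$, as the $K_I$.

Let $\chi_w^+=1$ when $w$ is empty and the first site to its right that is not singly occupied, if there is one, is also empty. Define $\chi_w^-$ by reflection. The terms (14) and (15) act only if each empty site in their support is next to a doubly occupied one, so those containing a wall vanish. The rest preserve the order of the symbols 0 and 2 on each side of the wall, a conserved pattern of the kind known in spin 1 chains [10]. As $K$ is Hermitian, (i) follows.

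Property (ii) holds with $\iota$ requiring that the first and last interior sites that are not singly occupied, if any, be empty. Property (iii) holds with $m=3$, since the second wall is off the bond, stays empty and shields those beyond it. For (iv) we take the event that the sites $-1,0,1$ are empty. Empty sites have positive density, so almost every configuration is brought into this event by a finite permutation. There are countably many such permutations, and quasi-invariance therefore gives the event positive probability. This proves Eq. (6) for $p=4$ at all fillings.

We turn to case (a), which allows any finite range, disorder and resonances. Put $\theta=W/F$, $q=d+2\theta$ and $h=d+1+\theta$, so that Eq. (4) reads $nq<1$. Number the electrons at sites $\ge w$ outward, with distances $r_1\le r_2\le\dots$ from $w$. Let $u_i$ be the site energy of electron $i$ plus its interaction with electrons $1,\dots,i-1$, so that $|u_i|\le W$. Define $s_0=0$ and

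$$
s_j(w)=\sum_{i=1}^{j}\Big[r_i-\frac{u_i}{F}-h-q(i-1)\Big], \tag{16}
$$

and let $\chi_w^+=1$ when $s_j\ge0$ for all $j$. Up to a constant depending on $j$ and $w$, the quantity $-Fs_j$ is the energy $H_0$ of the first $j$ electrons taken alone. The projector $\chi_w^-$ is defined in the same way from the electrons at sites $\le w$, with the sign of $u_i/F$ reversed.

The condition $s_1\ge0$ forces $r_1\ge d+1$. All sites within a distance $d$ of a wall are thus empty, and $K_I\chi_w=0$ for $w\in I$. Suppose that $I$ lies to the right of the wall and contains the electrons $i_0+1,\dots,i_1$. Then $K_I$ leaves $s_j$ unchanged for $j\le i_0$. It does so also for $j\ge i_1$, because it conserves $H_0$ and alters no site within range of an electron outside $I$. For $i_0<j<i_1$ the new configuration has

$$
s_{j+1}-2s_j+s_{j-1}\le r_{j+1}-r_j+2\theta-q\le0 . \tag{17}
$$

By concavity $s_j\ge\min(s_{i_0},s_{i_1})\ge0$. The left side is treated in the same way, and (i) follows.

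For (ii), let there be $\nu$ electrons strictly between $w$ and $w'$. Let $\iota$ impose on them the $\nu$ conditions counted rightward from $w$ and the $\nu$ conditions counted leftward from $w'$. Clearly $\chi_w\chi_{w'}=1$ implies $\chi_w^-\iota\chi_{w'}^+=1$. Conversely, assume the latter. If $\nu\ge1$, add the two conditions with $j=\nu$. The sums of the $u_i$ cancel, leaving $w'-w-q\nu\ge2h-q$. Hence $w'-w-q\nu\ge1$, which is also true for $\nu=0$. The electrons beyond $w'$ are out of range of the interior ones, so that

$$
s_{\nu+j}(w)=s_\nu(w)+s_j(w')+j\,(w'-w-q\nu). \tag{18}
$$

This gives $\chi_w^+=1$, and likewise $\chi_{w'}^-=1$. The same argument shows that a site between two walls is a wall exactly when it is empty and both subintervals satisfy their conditions $\iota$. This proves (ii).

For (iii), let $w'$ be the nearest wall to the left of the bond and $w$ the $m$th or a farther one. The quantity $w'-w-q\nu$ is additive over consecutive walls and is therefore at least $m-1$. By Eq. (18), $s_j(w)\ge m-1$ for $j>\nu$. The hop leaves $s_j(w)$ unchanged for $j\le\nu$ and changes the other sums by at most $1+2\theta$. Any $m\ge2+2\theta$ thus preserves the wall, and the same holds on the right. The support of the hop contains no wall, since the moving electron starts at least $d+1>R+1$ sites from all of them.

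For (iv) we take the event that $r_i\ge h+\theta+q(i-1)$ for all $i$, on both sides of the origin. By the ergodic theorem $r_i/i\to1/n>q$ almost surely. Assign the origin to the right side, and move the contents of each occupied site outward to the distance $\max(r_i,\lceil h+\theta+q(i-1)\rceil)$, where $i$ is the largest label on that site. Since $q\ge1$, distinct sites go to distinct sites, and only finitely many move. Almost every configuration is therefore brought into the event by a finite permutation, and its probability is positive as before. This completes case (a).

There remains case (b) with $p\ge6$. Now $K$ conserves the dipole moment and its terms have diameter at most $d=p-2$. We drop the $u_i$ from Eq. (16), set $\theta=0$ and $h=d+1$, and take the smaller value $q=d-2=p-4\ge2$. Equation (5) again reads $nq<1$. The arguments above carry over, with dipole conservation in place of energy conservation, except for Eq. (17). In its place we use the fact that the $s_j$ are now integers.

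Suppose that a term of $K_I$ makes $\min_js_j$ negative. Let $j_1\le j_2$ be the first and last indices at which the new sums attain their minimum, so that $i_0<j_1\le j_2<i_1$. The increments $z_j=s_j-s_{j-1}$ obey $z_{j_1}\le-1$ and $z_{j_2+1}\ge1$. Since electrons $j_1$ and $j_2+1$ both lie in $I$,

$$
q+2\ \ge\ r_{j_2+1}-r_{j_1}\ \ge\ 2+q\,(j_2-j_1+1). \tag{19}
$$

The minimum is therefore attained at a single index $j$, with $z_j=-1$ and $z_{j+1}=1$. Moreover $I$ has diameter $d$, and electrons $j$ and $j+1$ sit at its two ends. If either end were doubly occupied, $s_{j-2}$ or $s_{j+2}$ would equal $s_j+2-q\le s_j$, against the uniqueness of $j$. The final configuration in $I$ is thus $10\cdots01$.

On the other hand, the term is made of at most $d$ hops covering the $d$ bonds of $I$, so each bond is crossed exactly once. The number of electrons of $I$ to the left of each bond is finally 1, and was therefore initially 0 or 2. The two electrons must then have started on the same site, which contradicts the conservation of double occupancy. This proves (i) and finishes the proof of Eq. (6). The terms of $K$ span up to $k=p-1$ sites, so the threshold obtained is $1/(k-3)$, above the value $1/(k-2)$ for general dipole conserving moves [12].

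Equation (6) also shows that, in case (b), the lowest order formula (3) holds for $|t|\ll\lambda^{-2}$. In general this range cannot be extended. Take $\omega=F\pm U$ and define

$$
\Gamma(\tau)=\frac1N\sum_l\langle e^{iK^{(2)}\tau}T_{l,\omega}e^{-iK^{(2)}\tau}\rangle .
$$

By Eqs. (10) and (13) with $p=4$, the difference $G_\omega(t)-e^{i\omega t}\Gamma(\lambda^2t)$ vanishes as $L\to\infty$ and $\lambda\to0$ at fixed $\lambda^2t$. According to Eq. (14), $K^{(2)}$ places an isolated doubly occupied site above an isolated singlet by $\Delta=8U/(U^2-F^2)$. The moves (15) need three electrons. Away from the ends, the local operator $[K^{(2)},T_{l,\omega}]\mp\Delta T_{l,\omega}$ therefore vanishes on all states of at most two electrons. Each term of its normal ordered form has at least three annihilators, and by Wick's theorem its mean in the Fermi sea is $O(n^3)$. Since $\langle T_{l,\omega}\rangle$ is of order $n^2$, we get for a long chain

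$$
\frac{\Gamma'(0)}{\Gamma(0)}=\pm\frac{8iU}{U^2-F^2}+O(n). \tag{20}
$$

The second derivative of $\Gamma$ is bounded uniformly in $L$, because $K^{(2)}$ has finite range. At small filling $G_\omega(t)$ thus departs from $G_\omega(0)e^{i\omega t}$ by a finite amount at times of order $\lambda^{-2}$. In the dilute limit this initial drift amounts to replacing $U$ by $U+8\lambda^2U/(U^2-F^2)$, which depends on the field and the hopping.

In summary, interaction induced oscillations exist at finite density and long outlive the approximation in which they were found. Their period is set by the interaction alone for times short compared with $\lambda^{-2}$. Later each line resolves into the transition frequencies of finite cells separated by immobile walls, and the signal keeps reviving up to times of order $\lambda^{-p}$, with $p$ given by Eq. (4) or (5). These are lower bounds on the lifetime, and we have not shown that the oscillations decay afterwards. The constants depend on $p$, on the accuracy, on the parameters of $H_0$ and on $\mathbb P$, and have not been optimized. An unscreened Coulomb tail and continuously distributed site energies are not covered by the argument.

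&nbsp;

[1] F. Claro, J. F. Weisz and S. Curilef, Phys. Rev. B **67**, 193101 (2003).

[2] A. R. Kolovsky, Phys. Rev. Lett. **90**, 213002 (2003).

[3] F. Meinert *et al.*, Phys. Rev. Lett. **112**, 193003 (2014).

[4] J. K. Freericks, Phys. Rev. B **77**, 075109 (2008).

[5] A. Buchleitner and A. R. Kolovsky, Phys. Rev. Lett. **91**, 253002 (2003); M. Eckstein and P. Werner, Phys. Rev. Lett. **107**, 186406 (2011); K. W. Mahmud *et al.*, arXiv:1310.4967.

[6] W. De Roeck, A. Hannani, A. Lerose and N. Vandenbosch, arXiv:2602.23352.

[7] C. Shang, D. Kim and T. Kuwahara, arXiv:2612.05813.

[8] D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017); W. De Roeck and V. Verreet, arXiv:1911.01998.

[9] T. M. Gunawardana and B. Buča, arXiv:2110.13135.

[10] P. Sala, T. Rakovszky, R. Verresen, M. Knap and F. Pollmann, Phys. Rev. X **10**, 011047 (2020); V. Khemani, M. Hermele and R. Nandkishore, Phys. Rev. B **101**, 174204 (2020); T. Rakovszky *et al.*, Phys. Rev. B **101**, 125126 (2020).

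[11] S. Scherg *et al.*, Nat. Commun. **12**, 4490 (2021); T. Kohlert *et al.*, arXiv:2106.15586.

[12] A. Morningstar, V. Khemani and D. A. Huse, Phys. Rev. B **101**, 214205 (2020); C. Pozderac, S. Speck, X. Feng, D. A. Huse and B. Skinner, Phys. Rev. B **107**, 045137 (2023); J. Classen-Howes, R. Senese and A. Prakash, arXiv:2408.10321.

[13] A. I. Bufetov, Ann. Probab. **46**, 956 (2018).

[14] A. H. MacDonald, S. M. Girvin and D. Yoshioka, Phys. Rev. B **37**, 9753 (1988).
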